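\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{convention*}{Convention}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
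\newcommand{\sW}{\mathscr{W}}
\newcommand{\lra}{\longrightarrow}

\title{Plane configurations and the Goncharov Lie coalgebra in weight 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Kupers, Rudenko, and Sierra that describes $K_4^{(3)}(F)$ and the indecomposable quotient of $K_5^{(3)}(F)$ for every field $F$. We compute the $E_\infty$-homology of general linear groups by a complex of connected configurations, which reduces the main step to an elementary statement about six points in the plane. The same complex yields, by hand, the comparison with Goncharov's trilogarithmic complex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $F$. Block sum makes the rational chains
\[R=\bigoplus_{n\geq 0}C_*(\mathrm{BGL}_n(F);\Q)\]
into an $E_\infty$-algebra graded by the rank $n$. Its $E_\infty$-homology groups $H^{E_\infty}_{n,q}(R)$ carry a cobracket of degree $-1$, which Kupers, Rudenko, and Sierra used to make the following definition \cite{KRS26a}.

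\begin{definition*}
The \emph{Goncharov Lie coalgebra} $\sG(F)$ has weight $n$ part $\sG_n(F)\coloneqq H^{E_\infty}_{n,2n-1}(R)$, and the induced cobracket $\delta$.
\end{definition*}

\begin{convention*}
Homology groups and $K$-groups are rationalised, and $F$ is often omitted. We write $A=F^\times\otimes\Q$, so that $\sG_1=A$. The symbol $\doteq$ denotes equality up to a nonzero rational factor that depends only on the ranks and degrees involved.
\end{convention*}

\subsection{Algebraic $K$-theory in weight 3}
Let $H^i(\sG(F))_3$ be the cohomology of the Chevalley--Eilenberg complex
\begin{equation}\label{eq:CE}
\sG_3\overset{\delta}\lra\sG_2\otimes A\xrightarrow{\ g\otimes a\,\mapsto\,\delta g\wedge a\ }\Lambda^3A,
\end{equation}
placed in degrees $1,2,3$, and let $K_q^{(i)}(F)$ be the Adams eigenspace of weight $i$. Our goal is a new proof of \cite[Theorem B]{KRS26a}:

\begin{atheorem}[Kupers--Rudenko--Sierra]\label{thm:A}
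The following hold for every field $F$.
\begin{enumerate}[(1)]
\item $K_4^{(3)}(F)\cong H^2(\sG(F))_3$.
\item The product in $K$-theory fits in an exact sequence
\[K_4^{(2)}(F)\otimes A\lra K_5^{(3)}(F)\lra H^1(\sG(F))_3\lra0.\]
\end{enumerate}
\end{atheorem}

\subsection{The trilogarithmic complex}
Theorem \ref{thm:A} becomes a description of $K$-groups by symbols once \eqref{eq:CE} is made explicit, so we reprove this too. We use the cross-ratio $r(s,t,p,q)=\frac{(s-p)(t-q)}{(s-q)(t-p)}$.

Let $B_2(F)$ be the $\Q$-vector space with generators $\{x\}_2$ for $x\in F\setminus\{0,1\}$ and relations
\[\{x\}_2=-\{x^{-1}\}_2=-\{1-x\}_2,\qquad \sum_{i=1}^5(-1)^i\{r(l_1,\ldots,\widehat{l_i},\ldots,l_5)\}_2=0\]
for distinct $l_i\in\PP^1(F)$, and put $\{1\}_2=0$. (For infinite $F$ the last relation implies the others \cite{Sus90}, and for finite $F$ we have $A=0$. So $B_2(F)\otimes A$ is the usual group.) Let $B_3(F)$ be the $\Q$-vector space with generators $\{x\}=\{x\}_3$ for $x\in F^\times$ and relations
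\begin{equation}\label{eq:easy}
\{x\}=\{x^{-1}\},\qquad \{x\}+\{1-x\}+\{1-x^{-1}\}=\{1\}\quad(x\neq1),
\end{equation}
together with Goncharov's $22$-term relation $\rho(a,b,c)=0$, where
\begin{align*}
\rho(a,b,c)={}&\sum_{\mathrm{cyc}}\Big(\{a\}+\{\alpha\}+\Big\{\frac{\alpha}{ca}\Big\}+\Big\{\frac{\gamma}{b\alpha}\Big\}+\Big\{{-}\frac{a\gamma}{\alpha}\Big\}-\Big\{\frac{\alpha}{c}\Big\}-\Big\{\frac{\gamma}{bc\alpha}\Big\}\Big)\\
&+\{-abc\}-3\{1\}.
\end{align*}
Here $\alpha=ca-a+1$, $\beta=ab-b+1$, $\gamma=bc-c+1$, we require $abc\alpha\beta\gamma\neq0$, and the sum is over cyclic permutations of $(a,b,c)$. The following is contained in \cite[Theorem C.c and \S7]{KRS26a}.

\begin{atheorem}\label{thm:B}
For every field $F$ there are isomorphisms $B_2(F)\cong\sG_2(F)$ and $B_3(F)\cong\sG_3(F)$ under which
\[\delta\{x\}_2=x\wedge(1-x)\qquad\text{and}\qquad\delta\{x\}_3=\{x\}_2\otimes x.\]
Thus \eqref{eq:CE} is Goncharov's complex $B_3(F)\to B_2(F)\otimes A\to\Lambda^3A$.
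\end{atheorem}

\subsection{Outline of the proof}
There are three steps to Theorem \ref{thm:A}.
\begin{enumerate}[(i)]
\item The homology of the bar construction of $R$ is computed by an algebra of vector configurations, and this algebra is free on the connected ones. Connected configurations therefore compute $E_\infty$-homology, together with its cobracket (Section \ref{sec:conf}).
\item In particular $\sG_3$ is a homology group of configurations of six points in $\PP^2$. By adjoining the intersection point of two lines, we see that it is spanned by \emph{whirls}: triangles with one more point on each side (Section \ref{sec:six}).
\item Whirls vanish when projected from one of their points, and they depend on a single parameter. The first fact determines the differential that relates $\sG_3$ to $K$-theory. The second reduces the action of duality on $\sG_3$ to fields whose $K$-theory is known (Section \ref{sec:K}).
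\end{enumerate}
Theorem \ref{thm:B} is proved in Section \ref{sec:poly} and is not used for Theorem \ref{thm:A}.

\subsection{Relationship to earlier work}
The proof in \cite{KRS26a} resolves infinite Steinberg modules by correlators, obtains the cobracket as a secondary operation using duoidal categories, and computes duality from the resulting presentation. Its comparison with $B_3(F)$ rests on a verification that is omitted there and uses a computer search. We need none of this and use no result of that paper. We do keep its ideas of separating weights by duality and of using scalar matrices to compare the rank differential with the cobracket. We also use one classical input that it does not need for Theorem \ref{thm:A}, namely Borel's computation of the $K$-theory of number fields. Its results in weights above $3$ are not reproved here.

For the polylogarithmic complex in characteristic zero, Theorem \ref{thm:A}\,(1) was first proved by Bolbachan, using higher Chow groups \cite{Bol24}. The sequel \cite{KRS26b} studies the quotient by $\sigma-1$ that we use in Section \ref{sec:K}, and constructs $\sG_n$-valued cocycles on configurations.

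The Hopf algebra of configurations is that of Ash--Miller--Patzt \cite{AMP24}, and we follow the conventions of Patzt--Willwacher \cite{PW26}. Over $\mathbb{Z}$, Pal--Payne \cite{PP26} compared it with the Hopf algebra of \cite{BCGP24}, much as we do in Proposition \ref{prop:model}. Analogous complexes of abstract matroids appear in \cite{BBZ26}. It was Goncharov \cite{Gon95} who represented the trilogarithm by a whirl and derived the $22$-term relation from a whirl with a seventh point. Sections \ref{sec:six} and \ref{sec:poly} adapt his description of $B_3(F)$ by six-point configurations. His group is a quotient by an additional relation whereas ours is a homology group, so we give complete proofs.

\section{Recollections}\label{sec:rec}
In this section we state the general results about $R$ and about $K$-theory that will be used. We denote by $\tau$ the involution induced by inverse transpose, and call its eigenspaces $(-)^+$ and $(-)^-$ \emph{even} and \emph{odd}.

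\subsection{Commutative dg-algebras}
We write $Q$ for indecomposables and $S$ for the free graded-commutative algebra. Recall that a connected commutative Hopf algebra over $\Q$ is free as a graded-commutative algebra \cite{MM65}. The next lemma is standard.

\begin{lemma}\label{lem:Q}
Let $M$ be a nonnegatively graded augmented commutative dg-algebra with $M_0=\Q$ and differential of degree $-1$. If $M$ and $H_*(M)$ are free as graded-commutative algebras, then $QH_*(M)\to H_*(QM)$ is an isomorphism.
\end{lemma}

\begin{proof}
Cycles representing free generators of $H_*(M)$ define a quasi-isomorphism $(S(QH_*(M)),0)\to M$. Both sides are cofibrant, so it remains one after applying $Q$.
\end{proof}

Over $\Q$ we may replace $R$ by a minimal commutative dg-algebra $(S(L),d)$. Then $L_{n,q}=H^{E_\infty}_{n,q}(R)$, and the cobracket is the quadratic part of $d$. By averaging the choices in its construction, we arrange that $\tau$ acts on this model and preserves $L$. In rank one we have $L_1=H_*(F^\times)=\Lambda^*A$, and we write $\sigma\in L_{1,0}$ for the class of a point.

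Equivalently, $L$ is the Harrison homology of $R$. That is, the bar construction $BR$, with shuffle product and deconcatenation coproduct $\Delta$, is a connected commutative dg-Hopf algebra, $L_{n,q}=H_{n,q+1}(QBR)$, and the cobracket is induced by $\Delta-\Delta^{\mathrm{op}}$ \cite[\S13.1]{LV12}. By Lemma \ref{lem:Q},
\begin{equation}\label{eq:bar}
L_{n,q}\cong(QH_*(BR))_{n,q+1}.
\end{equation}

Finally, we use the vanishing line of Galatius--Kupers--Randal-Williams:
\begin{equation}\label{eq:van}
L_{n,q}=0\qquad\text{for $n\geq2$ and $q\leq2n-2$.}
\end{equation}
For infinite $F$ this is \cite[Theorems A and B]{GKRW25}. For finite $F$ it holds because $R\simeq\Q[\sigma]$.

\subsection{Algebraic $K$-theory}
We need three classical facts.
\begin{enumerate}[(K1)]
\item The algebra $H_*(\GL_\infty)$ is free with indecomposables $K_{>0}(F)$ \cite{MM65}. The resulting maps $\kappa\colon H_q(\GL_n)\to K_q(F)$ are induced by the canonical maps $\Sigma^\infty_+\mathrm{BGL}_n\to K(F)$, so they take tensor products of matrices to products in $K$-theory \cite[IV.1, IV.4]{Wei13}.
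\item For $q\geq2$ we have $K_q=\bigoplus_{i=2}^qK_q^{(i)}$. Weights add under products, and $K_q^{(q)}$ is spanned by products of elements of $A=K_1^{(1)}$ \cite{Sou85}. The involution $\tau$ is the Adams operation $\psi^{-1}$, so it acts on $K_q^{(i)}$ by $(-1)^i$ \cite[\S2.3.1]{FGV22}.
\item If $k$ is a finite field or a number field and $i\geq1$, then $K_{2i}(k)=0$ and $K_{2i-1}(k)$ is pure of weight $i$. This is due to Quillen and Borel; see \cite[IV.1.13]{Wei13}, \cite{Bor74}, and \cite[\S1]{DG05}.
\end{enumerate}
If $k_0$ is a prime field, then (K3) and the localisation sequence \cite[V.6.7.1]{Wei13} give $K_q(k_0(t))=K_q(k_0)$ for $q=3,5$. Hence
\begin{equation}\label{eq:borel}
K_3(k)^-=0=K_5(k)^+\quad\text{if $k$ is generated by one element over its prime field.}
\end{equation}

\section{$E_\infty$-homology via connected configurations}\label{sec:conf}
In this section we give a chain complex that computes $L$ and its cobracket, and then split off the contribution of the scalar matrices.

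\subsection{Configurations of vectors}
For a finite-dimensional vector space $V$, let $\Sh(V)$ be the \emph{sharbly complex}. In degree $m$ it is spanned by symbols $(v_1,\ldots,v_m)$ of nonzero vectors taken up to sign. A symbol is alternating in its entries, and is zero unless they span $V$. The differential is
\[\partial(v_1,\ldots,v_m)=\sum_i(-1)^{i-1}(v_1,\ldots,\widehat{v_i},\ldots,v_m),\]
and we call its terms \emph{faces}. Concatenation gives a product $\Sh(V)\otimes\Sh(W)\to\Sh(V\oplus W)$. There is also a coproduct
\begin{equation}\label{eq:Delta}
\Delta\colon\Sh(V)\lra\bigoplus_{U\subseteq V}\Sh(U)\otimes\Sh(V/U),\qquad(v_1,\ldots,v_m)\longmapsto\sum_I\pm(v_i)_{i\in I}\otimes(\overline{v}_j)_{j\notin I}.
\end{equation}
Here $U$ is the span of $(v_i)_{i\in I}$, the sum is over those $I$ for which no other $v_j$ lies in $U$, and the sign is that of the shuffle. Both are chain maps, and they make $\sM=\bigoplus_n\Sh(F^n)_{\GL_n}$ a commutative dg-Hopf algebra \cite{AMP24}.

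\begin{definition}
A spanning set of $V\neq0$ is \emph{disconnected} if it lies in $U\cup W$ for some decomposition $V=U\oplus W$ into nonzero subspaces, and \emph{connected} otherwise. Let $\Sh^c(V)$ be the quotient of $\Sh(V)$ by the subcomplex of disconnected symbols. Define $\Pt(V)$ in the same way as $\Sh^c(V)$, using points of $\PP(V)$ in place of vectors. We set
\[\sC(n)=\Sh^c(F^n)_{\GL_n}\qquad\text{and}\qquad\sP(n)=\Pt(F^n)_{\PGL_n}.\]
\end{definition}

\begin{proposition}\label{prop:model}
There are isomorphisms $L_{n,q}\cong H_{q+1}(\sC(n))$, natural in $F$, under which the cobracket is induced by the antisymmetrisation of \eqref{eq:Delta}.
\end{proposition}

\begin{proof}
Let $\Sp(V)$ be the complex spanned in degree $p$ by ordered decompositions $V=U_1\oplus\cdots\oplus U_p$ into nonzero subspaces, whose differential merges adjacent summands. Let $\Fl(V)$ be the complex spanned by flags $0=V_0\subsetneq\cdots\subsetneq V_p=V$, whose differential omits inner terms. Each has a product, by shuffling, and a coproduct of the shape \eqref{eq:Delta}, by cutting in two. These are preserved by the maps
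\[\Sp(V)\lra\Fl(V)\longleftarrow\Sh(V).\]
The left map takes partial sums. The right map sends a basis to its apartment, the signed sum of the flags given by its orderings, and sends longer symbols to zero.

For each of these three complexes $E$, the groups $\bigoplus_nH_*(\GL_n;E(F^n))$ inherit a product and a coproduct. The coproduct uses Shapiro's lemma and the projection from the stabiliser of $U$ to $\GL(U)\times\GL(V/U)$. For $E=\Sp$ we obtain the Hopf algebra $H_*(BR)$, because the groupoid of vector spaces with a $p$-fold decomposition is the $p$th power of the groupoid of nonzero vector spaces. For $E=\Sh$ we obtain $H_*(\sM)$, because finite spanning sets have finite stabilisers.

Both maps induce isomorphisms on these groups. For the left one, use Shapiro's lemma and the fact that a block-diagonal group has the same homology as the corresponding block-triangular group (\cite[\S1]{NS89} for infinite $F$, and trivially for finite $F$). The right one is a quasi-isomorphism, by the Solomon--Tits theorem and the Lee--Szczarba resolution of the Steinberg module \cite[\S3]{LS76}; see \cite[\S2]{PW26} for this form. Hence $H_*(BR)\cong H_*(\sM)$ as Hopf algebras.

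Every spanning set is uniquely a direct sum of connected ones, the components of its matroid. So $\sM$ is free as a graded-commutative algebra and $Q\sM=\bigoplus_n\sC(n)$. Now apply \eqref{eq:bar} and Lemma \ref{lem:Q}.
\end{proof}

\subsection{Configurations of points}
Let $E$ be a nonnegatively graded complex of $\Q[\PGL_n]$-modules. Multiplication by scalar matrices makes $H_*(\GL_n;E)$ a module over $\Lambda^*A$, written $u\cdot y$. For a linear functional $\lambda\colon A\to\Q$, let $\iota_\lambda$ denote the cap product with $\lambda\circ\det\in H^1(\GL_n)$.

The homomorphism $(\mathrm{pr},\det)\colon\GL_n\to\PGL_n\times F^\times$ is a map of central extensions of $\PGL_n$. On kernels it is $t\mapsto t^n$, a rational homology isomorphism. The Hochschild--Serre spectral sequence therefore gives
\begin{equation}\label{eq:split}
H_*(\GL_n;E)\cong H_*(\PGL_n;E)\otimes\Lambda^*A.
\end{equation}
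On the right, $a\in A$ acts as multiplication by $na$, and $\iota_\lambda$ acts as contraction with $\lambda$.

\begin{proposition}\label{prop:points}
Write $P_{n,q}=H_{q+1}(\sP(n))$.
\begin{enumerate}[(i)]
\item We have $L_n\cong P_n\otimes\Lambda^*A$, and $\sC(n)\to\sP(n)$ induces the projection to $P_n=L_n/A\cdot L_n$. In particular $\sG_n\cong H_{2n}(\sP(n))$ for $n\geq2$.
\item Each $\iota_\lambda$ is a coderivation for the cobracket of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Filter $\Sh^c(V)$ by the number of distinct lines spanned by the entries of a symbol. Given lines $\ell_1,\ldots,\ell_k$ contribute to the associated graded the tensor product of the chain complexes of the full simplices on the sets $(\ell_i\setminus0)/{\pm1}$, each shifted by one. This has homology $\Q$ in degree $k$. So $\Sh^c(V)\to\Pt(V)$ is a filtered quasi-isomorphism.

A linear map that fixes each point of a connected set in $\PP(V)$ is diagonalisable with a single eigenspace, hence scalar. Thus connected sets have finite stabilisers in $\PGL(V)$, and $H_*(\PGL_n;\Pt(F^n))=H_*(\sP(n))$. Part (i) now follows from \eqref{eq:split} and \eqref{eq:van}.

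On the stabiliser of $U\subseteq V$ the determinant is the product of those on $U$ and $V/U$. By naturality of cap products, $\iota_\lambda$ is a coderivation of $\bigoplus_nH_*(\GL_n;\Sh(F^n))$. Passing to the quotient $L$ gives (ii).
\end{proof}

Many symbols vanish because they have an odd symmetry:

\begin{lemma}\label{lem:swap}
Suppose that all but two entries $v,v'$ of a symbol lie in a hyperplane $U$. Then it vanishes in $\sP(n)$. If $v\equiv\pm v'\pmod U$, then it also vanishes in $\sC(n)$.
\end{lemma}

\begin{proof}
We may assume $v,v'\notin U$, as otherwise the symbol is disconnected or does not span. After rescaling $v'$, in the second case only by a sign, we have $v+v'\in U$. The linear map that is the identity on $U$ and sends $v$ to $v'$ then sends $v'$ to $v$. So the symbol equals its negative.
\end{proof}

\section{Generators for $\sG_3(F)$}\label{sec:six}
In this section we find generators for $\sG_3=H_6(\sP(3))$. We abbreviate $\sP_m=\sP_m(3)$. By Lemma \ref{lem:swap}, a five-point symbol vanishes if three entries are collinear, and a six-point symbol vanishes if four are.

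\begin{definition}
A \emph{whirl} consists of the vertices of a triangle in $\PP^2$ and one further point on each of its sides. Let $\sW\subseteq\sP_6$ be the span of the whirls. Let $\sS\subseteq\sP_6$ be the span of the symbols with three collinear entries, and let $\sN\subseteq\sP_7$ be the span of those with four collinear entries.
\end{definition}

Each face of a whirl contains a collinear triple, so whirls are cycles. If $a_0,\ldots,a_3$ are collinear, then
\begin{equation}\label{eq:four}
\partial(a_0,a_1,a_2,a_3,d_1,d_2,d_3)=\sum_{i=0}^3(-1)^i(a_0,\ldots,\widehat{a_i},\ldots,a_3,d_1,d_2,d_3),
\end{equation}
since the other three faces vanish. In particular $\partial\sN\subseteq\sS$.

\begin{proposition}\label{prop:whirls}
We have $\sP_6=\sS+\partial\sP_7$ and $\ker(\partial|_{\sS})=\sW+\partial\sN$. Consequently $\sG_3$ is spanned by the classes of whirls.
\end{proposition}

\begin{proof}
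Given six points $l_i$ in general position, let $o=l_1l_2\cap l_3l_4$. Every face of $(o,l_1,\ldots,l_6)$ other than $(l_1,\ldots,l_6)$ lies in $\sS$. This proves the first claim.

For five points in general position, define $o$ in the same way and put
\[X(l_1,\ldots,l_5)=(o,l_1,\ldots,l_5)\in\sS/(\sW+\partial\sN).\]
Then $\partial X(l)=(l)$, because the other faces contain collinear triples. We show that $X$ is alternating and that its values span. It then defines a surjection $\sP_5\to\sS/(\sW+\partial\sN)$ with $\partial X=\mathrm{id}$, and the second claim follows.

The permutations $(12)$, $(34)$, and $(13)(24)$ do not change $o$, so they act on $X$ by their signs. Together with $(45)$ they generate $\mathfrak{S}_5$. Let $o'=l_1l_2\cap l_3l_5$. Since $o,o',l_1,l_2$ are collinear, \eqref{eq:four} shows that $\partial\sN$ contains
\[(o',l_1,\ldots,l_5)-(o,l_1,\ldots,l_5)+(o,o',l_2,l_3,l_4,l_5)-(o,o',l_1,l_3,l_4,l_5).\]
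The first term is $-X(l_1,l_2,l_3,l_5,l_4)$, and the last two are whirls with vertices $o,o',l_3$. So $(45)$ also acts by its sign.

Finally, consider a nonzero symbol $(a_1,a_2,a_3,d_1,d_2,d_3)$ with the $a_i$ on a line $\ell$. Applying \eqref{eq:four} with $a_0=\ell\cap d_1d_2$ expresses it through the symbols $(a_0,a_i,a_j,d_1,d_2,d_3)$. Suppose such a symbol is nonzero, so its entries are distinct and no four are collinear. If its last five entries are in general position, it is a value of $X$. Otherwise $d_3$ is collinear with one of $a_i,a_j$ and one of $d_1,d_2$, and it is a whirl.
\end{proof}

\section{The relationship of $\sG(F)$ to $K$-theory}\label{sec:K}
In this section we prove Theorem \ref{thm:A}. We compute $K_*(F)$ by a differential on $L$ and find the complex \eqref{eq:CE} in its odd part.

\subsection{A complex computing $K$-theory}
The dg-algebra $S(L)/(\sigma-1)$ is the colimit of the rank $n$ parts of $S(L)$ under multiplication by $\sigma$, so its homology is $H_*(\GL_\infty)$. It is free on the part $L_{>0}$ of $L$ in positive degrees. By (K1) and Lemma \ref{lem:Q}, there is a $\tau$-equivariant isomorphism
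\begin{equation}\label{eq:K}
K_q(F)\cong H_q(L_{>0},D)\qquad\text{for $q>0$,}
\end{equation}
where $Dx$ is the linear part of $dx$ after setting $\sigma=1$. Likewise, $\kappa$ sends a cycle of $S(L)$ to its linear part after setting $\sigma=1$. By minimality $D$ lowers rank. Its component that lowers rank by one is the coefficient of $\sigma$ in the cobracket.

\subsection{The rank 2 case}

\begin{lemma}\label{lem:two}\leavevmode
\begin{enumerate}[(i)]
\item The space $\sG_2$ is even, and $g\otimes a\mapsto a\cdot g$ is an isomorphism $\sG_2\otimes A\to L_{2,4}^-$. Moreover $H_5(\GL_2)^-=A\cdot H_4(\GL_2)^+$.
\item For $g\in\sG_2$ and $u\in\Lambda^kA$ we have $D(u\cdot g)\doteq u\wedge\delta g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subset N\subset\GL_2$ be the diagonal and monomial matrices. The rank $2$ part of $QBR$ is obtained from $\Sp(F^2)$ by forgetting the order of the two lines. Thus $L_2=H_*(\GL_2,N)$, compatibly with the action of $\Lambda^*A$ and with $\iota_\lambda$, and $d\colon L_2\to S^2(L_1)=H_*(N)$ is the connecting homomorphism.

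On $\PGL_2$ the involution $\tau$ is conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in N$, and it inverts the determinant. So in the splittings \eqref{eq:split} of $H_*(\GL_2,N)$ and $H_*(\GL_2)$, it acts trivially on the first factor and by $(-1)^k$ on $\Lambda^kA$. Together with \eqref{eq:van} this gives (i).

Write $H_1(T)=A_+\oplus A_-$ for the diagonal and antidiagonal copies of $A$. Then
\[H_*(N)=H_*(T)^{\mathfrak{S}_2}=\Lambda^*A_+\otimes\Lambda^{\mathrm{even}}A_-.\]
Here $\iota_\lambda$ is contraction with $2\lambda$ on $A_+$ and with zero on $A_-$. For all $\lambda$ we have $\iota_\lambda g=0$ and hence $\iota_\lambda dg=0$. So $dg$ is the image $v_-\in\Lambda^2A_-$ of some $v\in\Lambda^2A$, and $d(u\cdot g)=\pm u_+\wedge v_-$. Now expand in $H_*(T)=L_1\otimes L_1$, using $a_\pm=a\otimes1\pm1\otimes a$. The component of $v_-$ in $A\otimes A$ gives $\delta g\doteq v$. The component of $u_+\wedge v_-$ in $\Lambda^{k+2}A\otimes\Lambda^0A$ gives $D(u\cdot g)\doteq u\wedge v$.
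\end{proof}

As $\tau$ acts on $L_{1,q}=\Lambda^qA$ by $(-1)^q$, the odd part of \eqref{eq:K} in degrees $5,4,3,2$ is
\begin{equation}\label{eq:odd}
\Lambda^5A\oplus L_{2,5}^-\oplus\sG_3^-\lra\sG_2\otimes A\lra\Lambda^3A\lra0.
\end{equation}
The middle map is that of \eqref{eq:CE}, up to a nonzero factor. The left map vanishes on $\Lambda^5A\oplus L_{2,5}^-$ because it lowers rank.

\subsection{The rank 3 case}
For $x\in\sG_3$, let $D_2x$ be the component of $Dx$ in $L_{2,4}$.

\begin{lemma}\label{lem:three}
If $x\in\sG_3$ has $\delta x=\sum g_i\otimes a_i$, then $D_2x\doteq\sum a_i\cdot g_i$. In particular $D_2x$ is odd.
\end{lemma}

\begin{proof}
The class $\sigma$ is represented by a single vector in $\sC_1(1)$. For a connected symbol, it occurs in \eqref{eq:Delta} only when $I$ has one element. So the image of $D_2x$ in $P_{2,4}$ is computed by the map $\sP_6(3)\to\sP_5(2)$ that takes the signed sum of the projections of a configuration from each of its points. Every point of a whirl is collinear with two others, so each such projection has a repeated entry. By Proposition \ref{prop:whirls} the image is zero, and hence $D_2x\in A\cdot\sG_2$.

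By \eqref{eq:van}, the component of the full cobracket of $x$ in $L_2\otimes L_1$ consists of the two terms $D_2x\otimes\sigma$ and $\sum g_i\otimes a_i$. Apply the coderivation $\iota_\lambda$. It kills $x$, $g_i$, and $\sigma$ for degree reasons, and it sends $a_i$ to $\lambda(a_i)\sigma$. Therefore
\[\iota_\lambda D_2x\doteq\sum\lambda(a_i)g_i\doteq\iota_\lambda\Big(\sum a_i\cdot g_i\Big)\qquad\text{for all $\lambda$.}\]
The operators $\iota_\lambda$ are jointly injective on $A\cdot\sG_2\cong\sG_2\otimes A$, which proves the lemma.
\end{proof}

By \eqref{eq:van}, in degree $6$ the complex \eqref{eq:K} is concentrated in ranks $\leq3$. Thus
\begin{equation}\label{eq:bdy}
\text{every $D$-boundary of degree $5$ lies in $L_{1,5}\oplus L_{2,5}$.}
\end{equation}

\begin{proposition}\label{prop:dual}
The space $\sG_3(F)$ is odd.
\end{proposition}

\begin{proof}
In suitable coordinates a whirl consists of $e_1$, $e_2$, $e_3$, $e_1+e_2$, $e_2+e_3$, and $e_3-te_1$. So it is defined over the subfield generated by $t$. By Proposition \ref{prop:whirls} and naturality, we may assume that $F$ is generated by one element, and then \eqref{eq:borel} applies.

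Since $K_3^-=0$, the complex \eqref{eq:odd} shows that $\Lambda^3A=A\wedge\delta\sG_2$. By Lemma \ref{lem:two}\,(ii) it follows that $\Lambda^4A=D(\Lambda^2A\cdot\sG_2)\subseteq D(L_{2,5}^+)$. Now let $x\in\sG_3^+$. Then $D_2x$ is both even and odd, so $Dx\in\Lambda^4A$ and $Dx=Dy$ for some $y\in L_{2,5}^+$. Since $K_5^+=0$, the cycle $x-y$ is a boundary. By \eqref{eq:bdy} we get $x=0$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:three} and Proposition \ref{prop:dual}, the complex \eqref{eq:odd} is isomorphic to the direct sum of \eqref{eq:CE} and the space $Z_5=\Lambda^5A\oplus L_{2,5}^-$ in degree $5$. Thus $K_4^-\cong H^2(\sG)_3$. As $K_4^-=K_4^{(3)}$ by (K2), this proves (1). Using \eqref{eq:bdy}, we also obtain an exact sequence
\[Z_5\lra K_5^-\lra H^1(\sG)_3\lra0.\]

To find the image of $Z_5$, put $Z_4=\Lambda^4A\oplus L_{2,4}^+$, which is the whole even part of $L$ in degree $4$. Let $q\in\{4,5\}$ and $(u,y)\in Z_q$. Then $\tau$ acts on $y$ by $(-1)^q$, but on the degree $q-1$ part of $S^2(L_1)$ by $(-1)^{q-1}$. Hence $dy=0$, and $\sigma u+y$ is a rank $2$ cycle of $S(L)$ with linear part $(u,y)$. Conversely, the linear part of an odd cycle of rank $2$ and degree $5$ lies in $Z_5$. So $K_4^+=\kappa(H_4(\GL_2)^+)$, and by Lemma \ref{lem:two}\,(i) and (K1) the image of $Z_5$ is
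\[\kappa\big(H_5(\GL_2)^-\big)=\kappa\big(A\cdot H_4(\GL_2)^+\big)=A\cdot K_4^+.\]
By (K2) this is the subspace $(A\cdot K_4^{(2)})\oplus K_5^{(5)}$ of $K_5^-=K_5^{(3)}\oplus K_5^{(5)}$, which proves (2).
\end{proof}

\section{The relationship of $\sG(F)$ to the trilogarithm}\label{sec:poly}
In this section we prove Theorem \ref{thm:B}, by determining the relations between whirls and then their cobracket. We use the notation of Section \ref{sec:six}.

\subsection{Two families of relations}
Let $\sN'\subseteq\sP_7$ be the span of the symbols consisting of a whirl and one more point. Note that $\partial\sN'\subseteq\sS$.

\begin{lemma}\label{lem:seven}
We have $\sS\cap\partial\sP_7=\partial\sN+\partial\sN'$.
\end{lemma}

\begin{proof}
We repeat the proof of Proposition \ref{prop:whirls} one degree higher. Write $\overline{\sP}_7=\sP_7/(\sN+\sN'+\partial\sP_8)$; it suffices to show that $\partial\colon\overline{\sP}_7\to\sP_6/\sS$ is injective. For six distinct points with no four collinear, let $o=l_1l_2\cap l_3l_4$ and $o'=l_1l_2\cap l_3l_5$, and put $Y(l)=(o,l_1,\ldots,l_6)\in\overline{\sP}_7$.

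To see that $Y$ is alternating, it again suffices to treat $(45)$. Consider the faces of $(o,o',l_1,\ldots,l_6)$, discarding those with a repeated entry. The faces omitting one of $l_3,\ldots,l_6$ lie in $\sN$. Those omitting $l_1$ or $l_2$ lie in $\sN$ if $o,o',l_3$ are collinear, and in $\sN'$ otherwise. Hence $(o,l)=(o',l)$ in $\overline{\sP}_7$, as required. If $l$ contains a collinear triple, we may reorder it to be $l_1,l_2,l_3$. Then $o=l_3$, so $Y(l)=0$.

The values of $Y$ span $\overline{\sP}_7$. Indeed, the boundary of $(o,l_1,\ldots,l_7)$ expresses a symbol in general position through symbols $(a_1,a_2,a_3,d_1,\ldots,d_4)$ with the $a_i$ on a line $\ell$. Adjoining a common point $a_0$ of $\ell$ and $d_1d_2$ expresses the latter, modulo $\sN$, through the symbols $(a_0,a_i,a_j,d_1,\ldots,d_4)$. Each of these is zero, lies in $\sN$, or is a value of $Y$.

Thus $Y$ defines a surjection $\sP_6/\sS\to\overline{\sP}_7$ with $\partial Y=\mathrm{id}$.
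\end{proof}

\subsection{The three-term relation}
Consider distinct points $a_1,a_2,a_3$ on a line $\ell\cong\PP^1$ and a triangle $d_1,d_2,d_3$ with vertices off $\ell$. The points $p_j=\ell\cap d_{j+1}d_{j+2}$, with indices modulo $3$, are distinct. Any two quadruples of lines in general position are projectively equivalent, so the symbol
\[[a_1,a_2,a_3\mid p_1,p_2,p_3]\coloneqq(a_1,a_2,a_3,d_1,d_2,d_3)\]
depends only on the $\PGL_2$-orbit of the six points on the left. It is alternating in each triple. Up to sign, the whirls are exactly the symbols
\[w(x)=[0,\infty,x\mid0,\infty,1]\qquad\text{for $x\in F^\times$.}\]

Let $\widetilde{B}_3$ be defined like $B_3(F)$, but using only the relations \eqref{eq:easy}. Put $\{0\}=\{\infty\}=0$, and for $t\in\PP^1(F)$ let $\phi(t)=\{1-t\}-\{1-t^{-1}\}\in\widetilde{B}_3$. From \eqref{eq:easy} we get
\begin{equation}\label{eq:phi}
\phi(t^{-1})=-\phi(t),\qquad\phi(0)=\{1\},\qquad\phi(1-u)+\phi(1-u^{-1})=3\{u\}-\{1\}
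\end{equation}
for $u\in F^\times$. For two triples in $\PP^1(F)$, each consisting of distinct points, define
\[\Phi(a_1,a_2,a_3\mid p_1,p_2,p_3)=\sum_{i,j\in\mathbb{Z}/3}\phi\big(r(a_i,a_{i+1},p_j,p_{j+1})\big).\]
These cross-ratios are well-defined points of $\PP^1(F)$. The function $\Phi$ is alternating in each triple and unchanged when the triples are exchanged.

\begin{lemma}\label{lem:M}
There is a linear map $M\colon\sS/\partial\sN\to\widetilde{B}_3$ with $M[a\mid p]=-\frac13\Phi(a\mid p)$. It restricts to an isomorphism $(\sW+\partial\sN)/\partial\sN\to\widetilde{B}_3$ that sends $w(x)$ to $\{x\}$.
\end{lemma}

\begin{proof}
We let $M$ vanish on configurations with four collinear points or with two disjoint collinear triples. For the others, we must check that the formula does not depend on the choice of collinear triple. Suppose that $o,l_1,l_2$ and $o,l_3,l_4$ are collinear, and that $e$ is the sixth point. Denoting projection from $e$ by a bar, the first triple assigns to $(o,l_1,l_2,l_3,l_4,e)$ the value
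\[-\tfrac13\Phi(\bar o,\bar l_1,\bar l_2\mid\bar l_4,\bar l_3,\bar o)=\tfrac13\Phi(\bar o,\bar l_1,\bar l_2\mid\bar o,\bar l_3,\bar l_4).\]
This is invariant under the even permutation exchanging $(l_1,l_2)$ with $(l_3,l_4)$, as required. Next, $M$ kills \eqref{eq:four}: as a function of $(a_1,a_2,a_3)$, $\Phi$ is the coboundary of an antisymmetric function of two points.

Of the nine cross-ratios in $\Phi(0,\infty,x\mid0,\infty,1)$, three are $0$, four are $\infty$, and the others are $(1-x)^{-1}$ and $(1-x^{-1})^{-1}$. By \eqref{eq:phi} the sum is $-3\{x\}$, so $Mw(x)=\{x\}$.

It remains to show that $w$ satisfies \eqref{eq:easy} modulo $\partial\sN$. The map $t\mapsto t^{-1}$ gives $w(x)=w(x^{-1})$. For $p=(0,\infty,1)$, equation \eqref{eq:four} shows that $\partial\sN$ contains
\[[\infty,1,x\mid p]-[0,1,x\mid p]+[0,\infty,x\mid p]-[0,\infty,1\mid p].\]
Apply $t\mapsto(1-t)^{-1}$ to the first term and $t\mapsto1-t^{-1}$ to the second. The sum becomes $w((1-x)^{-1})+w(1-x^{-1})+w(x)-w(1)$.
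\end{proof}

\subsection{The 22-term relation}

\begin{proposition}\label{prop:B3}
The assignment $\{x\}_3\mapsto w(x)$ is an isomorphism $B_3(F)\to\sG_3(F)$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:whirls} and Lemmas \ref{lem:seven} and \ref{lem:M} give $\sG_3\cong\widetilde{B}_3/M(\partial\sN')$. So consider a generator $\xi=(x_1,x_2,x_3,y_1,y_2,y_3,z)$ of $\sN'$, where $y_i$ lies on the side opposite to the vertex $x_i$. If $z$ lies on a side, then $\xi\in\sN$. Otherwise we choose coordinates with
\[x_i=e_i,\quad z=e_1+e_2+e_3,\quad y_1=e_2+ae_3,\quad y_2=e_3+be_1,\quad y_3=e_1+ce_2,\]
where $a,b,c\in F^\times$ are arbitrary. If $\gamma=0$, then $y_2,y_3,z$ are collinear, as are $x_2,x_3,y_1$. Adjoining the common point of these two lines shows that $\xi\in\sN+\partial\sP_8$, so $M\partial\xi=0$. The same holds if $\alpha=0$ or $\beta=0$. We now prove that in all other cases $M\partial\xi=-\rho(a,b,c)$.

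On the line $x_2x_3$ we give $e_2+te_3$ the coordinate $t$. The lines $y_2y_3$, $y_3z$, $zy_2$ meet it in
\[t_1=-\frac1{bc},\qquad t_2=\frac1{1-c},\qquad t_3=\frac{b-1}b.\]
Listing the faces that omit $x_1$ and $y_2$, their cyclic images, and the face that omits $z$, we get
\[\partial\xi=\sum_{\mathrm{cyc}}\Big([0,\infty,a\mid t_1,t_2,t_3]+[0,\infty,a\mid0,1,t_2]\Big)-w(-abc).\]
The cross-ratios that enter $\Phi$ for the two displayed symbols are as follows. The entries are identities in $\PP^1(F)$, valid whenever $abc\alpha\beta\gamma\neq0$.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
(p,q)&r(0,\infty,p,q)&r(\infty,a,p,q)&r(a,0,p,q)\\\hline
(t_1,t_2)&1-\frac{\gamma}{bc}&(1-\frac{\gamma}{bc\alpha})^{-1}&1+\frac{a\gamma}{\alpha}\\
(t_2,t_3)&(1-\frac{\gamma}{b})^{-1}&1-\frac{\gamma}{b\alpha}&1-\frac{a\gamma}{\beta}\\
(t_3,t_1)&1-\gamma&1+\frac{\gamma}{c\beta}&(1-\frac{ab\gamma}{\beta})^{-1}\\\hline
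(0,1)&0&1-\frac1a&\infty\\
(1,t_2)&1-c&(1-\frac{c}{\alpha})^{-1}&1-\frac{ca}{\alpha}\\
(t_2,0)&\infty&1-\frac1\alpha&0
\end{array}\]
The contributions of the entries $0$ and $\infty$ cancel. Within the cyclic sum we may apply $(a,b,c)\mapsto(b,c,a)$ to any entry. Do so to the first column and to the three entries involving $\beta$. The fourteen remaining entries then form five pairs $1-u$, $1-u^{-1}$, with
\[u=a,\quad\alpha,\quad\frac{\alpha}{ca},\quad\frac{\gamma}{b\alpha},\quad-\frac{a\gamma}{\alpha},\]
and two pairs $(1-u)^{-1}$, $(1-u^{-1})^{-1}$, with $u=\alpha/c$ and $u=\gamma/(bc\alpha)$. By \eqref{eq:phi}, a pair of the first kind contributes $\{u\}-\frac13\{1\}$ to $-M\partial\xi$, and a pair of the second kind contributes $-\{u\}+\frac13\{1\}$. Summing cyclically and adding $\{-abc\}$ gives $\rho(a,b,c)$.
\end{proof}

\subsection{Computing the cobracket}

\begin{proof}[Proof of Theorem \ref{thm:B}]
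Lemma \ref{lem:swap} gives $\sP_3(2)=0$, so the cross-ratio identifies $\sG_2=\sP_4(2)/\partial\sP_5(2)$ with $B_2(F)$. We use Proposition \ref{prop:B3} for $\sG_3$, and identify $\sG_1=H_2(\sC(1))$ with $A$ by $(e,ae)\mapsto a$. It suffices to prove the two formulas up to $\doteq$, since the isomorphisms may then be rescaled. To do so, we lift the generators to cycles in $\sC(n)$ and apply \eqref{eq:Delta}.

\smallskip\noindent\emph{Weight 2.} Let
\[v=(v_1,\ldots,v_4)=(e_1,e_2,e_1+e_2,e_1+xe_2),\qquad v'=(v_1,(1-x)v_1,v_3,v_4).\]
By Lemma \ref{lem:swap} all faces of $v$ and $v'$ vanish, except for their common face $(v_1,v_3,v_4)$. So $v-v'$ is a cycle that lifts $\pm\{x\}_2$. The only term of its coproduct in $\sC_2(1)\otimes\sC_2(1)$ is $\pm(v_1,(1-x)v_1)\otimes(\overline{v}_3,\overline{v}_4)$, which represents $\pm(1-x)\otimes x$. Hence $\delta\{x\}_2\doteq x\wedge(1-x)$.

\smallskip\noindent\emph{Weight 3.} Let
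\[v=(v_1,\ldots,v_6)=(e_1,e_1+e_2,e_2,e_2+e_3,e_3,e_3-xe_1),\qquad v'=(xv_2,v_2,v_3,v_4,v_5,v_6),\]
so that $v$ lifts $\pm w(x)$. Lemma \ref{lem:swap}, applied to the coordinate planes, shows that $\partial v=(v_2,\ldots,v_6)$ and that $(xv_2,v_3,\ldots,v_6)=0$. Thus $\partial(v-v')$ lies in the subcomplex of $\sC(3)$ spanned by symbols whose entries lie on at most four lines. By the proof of Proposition \ref{prop:points}, this subcomplex has homology $H_*(\sP_{\leq4}(3))\otimes\Lambda^*A$, which is zero by Lemma \ref{lem:swap}. So it contains a chain $v''$ such that $v-v'-v''$ is a cycle, and this cycle lifts $\pm w(x)$.

We compute its cobracket in $\sP_4(2)\otimes\sC_2(1)$. A term of \eqref{eq:Delta} contributes only if $I$ indexes four pairwise independent vectors in a plane, or two proportional vectors modulo which the other four are pairwise independent. Neither happens for $v$ or $v''$. For $v'$ the only possible term is
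\[(xv_2,v_2)\otimes(\overline{v}_3,\overline{v}_4,\overline{v}_5,\overline{v}_6)=(xv_2,v_2)\otimes(\overline{e}_2,\overline{e}_2+\overline{e}_3,\overline{e}_3,x\overline{e}_2+\overline{e}_3),\]
which represents $\pm x\otimes\{x\}_2$. Hence $\delta\{x\}_3\doteq\{x\}_2\otimes x$.
\end{proof}

\end{document}
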